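\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\DD}{{\cal D}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\FF}{{\cal F}}
\begin{document}

\title{Intrinsic Magnon Heat Conductivity of Two-Leg Spin Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the heat conductivity of a clean spin ladder far below the spin
gap $\Delta$ from an asymptotically exact solution of the Boltzmann equation
for magnon-magnon scattering. The heat current decays when a thermal magnon
pushes another magnon across the top of the band. These collisions occur at a
scattering threshold, so the interaction drops out and
$\kappa_{mag}\propto\Delta^2\sqrt{m/T}\,e^{W/T}$. Here $W$ is the bandwidth
and $m$ the magnon mass. The prefactor is a universal function of the number
of band maxima and the ratio of two band masses. The conditions for this law
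are verified for the Heisenberg ladder with strong rungs, where no free
parameter remains. We also bound the combined effect of defects and
collisions and explain why the mean free path can greatly exceed the distance
between magnons.
\end{abstract}
\maketitle

Spin ladders are among the best magnetic conductors of heat. In the cuprates
(Sr,Ca,La)$_{14}$Cu$_{24}$O$_{41}$ the triplet excitations carry far more heat
than the lattice over a wide range of temperatures
\cite{Sologubenko,Hess01,Hess19}. Such data are usually analyzed with the
kinetic formula of Hess {\it et al.} \cite{Hess01}, which for $T\ll\Delta$
reduces to
\begin{equation}\label{hess}
\kappa_{mag}=\frac{3\Delta^2}{\pi T}\,l_{mag}\,e^{-\Delta/T}.
\end{equation}
Conductivities are given per ladder, and $\hbar$, $k_B$ and the rung spacing
are set to one. The mean free path $l_{mag}$ is taken from experiment. For
undoped ladders at room temperature it came out ten times longer than the
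distance between magnons, and Ref.~\cite{Hess01} left the role of
magnon-magnon scattering open.

Later work has not settled this question at low $T$. Numerical studies find a
finite conductivity of the Heisenberg ladder but are restricted to
temperatures above the gap \cite{numerics}. The low-energy field theory omits
umklapp processes and is ballistic \cite{Orignac}. Boulat {\it et al.}
\cite{Boulat} treated umklapp processes assisted by phonons. For the pure spin
system they expected an exponentially large conductivity, but considered it
nonuniversal and beyond controlled calculation. For gapped chains, Zanoci and
Swingle \cite{Zanoci} estimated an energy diffusion constant
$\propto T^{-1/2}e^{2\Delta/T}$ from the frequency of three-body collisions.
Lucas \cite{Lucas} recently proved that umklapp is nonperturbatively slow for
dilute lattice fermions, which bounds a relaxation rate from one side.

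In this paper we calculate the intrinsic $\kappa_{mag}$ for $T\to0$, including
its activation energy, its power of $T$ and its prefactor, from matching upper
and lower bounds. Three known ideas enter. Two-body collisions can change the
momenta in one dimension if the band is not a pure cosine \cite{Hubbard}.
Momentum relaxation can be limited by the passage of a rare excitation over a
band maximum, as Matveev, Andreev and Pustilnik showed for the gapless Wigner
crystal \cite{Matveev}. Finally, slow collisions in one dimension are total
reflections, which Damle and Sachdev used to obtain the spin diffusion
constant \cite{Damle}. The new point is that the collisions which relax the
heat current are also slow, in spite of their high energy. The conductivity is
therefore fixed by the dispersion alone.

We consider a triplet of magnons with a smooth, even dispersion $\epsilon(p)$
and velocity $v=\epsilon'$, where $p$ is measured from the band minimum. Their
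density is $n\simeq3\sqrt{mT/2\pi}\,e^{-\Delta/T}$ with $1/m=\epsilon''(0)$.
The sign $\simeq$ means that the ratio of the two sides tends to one as
$T\to0$ at fixed couplings. Positive constants independent of $T$ are denoted
by $c$ and $C$.

A magnon $p_1$ meets magnons in $dp_2$ at the rate
$3|v_1-v_2|e^{-\epsilon_2/T}dp_2/2\pi$. Let $P\le1$ be the exact, spin
averaged probability that they leave with a different pair of momenta
$p_3,p_4$. We write the distribution as $e^{-\epsilon/T}(1+\phi)$, with $\phi$
odd and square integrable. The linearized Boltzmann equation is equivalent to
the variational principle \cite{Ziman}
\begin{align}
\kappa_{mag}&=\frac1{T^2}\sup_\phi\frac{\JJ[\phi]^2}{\DD[\phi]+\DD'[\phi]},
\label{var}\\
\JJ&=3\int\frac{dp}{2\pi}\,e^{-\epsilon/T}\epsilon v\phi,\\
\DD&=\frac9{16\pi^2}\int dp_1dp_2\,|v_1-v_2|\,Pe^{-E/T}(\delta\phi)^2.
\label{D}
\end{align}
Here $E=\epsilon_1+\epsilon_2$ and $\delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$.
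The term $\DD'\ge0$ collects the analogous expressions for processes with more
magnons or with bound states, each weighted with its Boltzmann factor. As in
Eq.~(\ref{hess}), we omit the heat carried by bound states, which are
exponentially rarer than magnons.

We need three conditions, all of which are checked below for the Heisenberg
ladder with strong rungs. They involve the energy
\begin{equation}
E_U=\Delta+\epsilon_{max}
\end{equation}
and an arbitrarily small fixed $\eta>0$. Pairs of total momentum $K$ are
written as $K/2\pm q$ with $0\le q\le\pi$, and their energy as $E_K(q)$.

(A) The band rises from $\Delta$ to $\epsilon_{max}$ at $p_m\le\pi$, with
$\epsilon''>0$ on $[0,p_c)$ and $\epsilon''<0$ on $(p_c,p_m]$. The number of
maxima is $z=1$ if $p_m=\pi$. Otherwise $z=2$, and the band falls from $p_m$
to a dip at $\pi$, in which $\epsilon>\Delta$ and $|v|<v(p_c)$. We call a
magnon cold if $|p|<p_c$ and hot if $|p|>p_c$. Each hot momentum $\bar p$ has
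one cold partner $p$ of the same velocity, and we require
\begin{equation}\label{curv}
\epsilon''(p)+\epsilon''(\bar p)>0.
\end{equation}
For $z=2$ we also require that the set $E_K(q)<E_U+\eta$ be an interval with
no interior stationary point except such a pair of partners. For $z=1$ this is
automatic.

(B) Let $\phi_0(p)=p$ for $|p|<p_m$ and $\phi_0(p)=p-\pi$ for
$p_m<p<2\pi-p_m$. This function has unit slope and drops by $2\pi/z$ at each
maximum. For a suitable bounded extension of $\phi_0$ to the bound states, no
process in $\DD'$ with total energy below $E_U+\eta$ changes $\sum\phi_0$ or
involves a magnon close to a maximum.

(C) There is no accidental transparency. Where two pairs have the same $K$ and
the same $E<E_U+\eta$, including the edge at which they merge, no bounded
solution of the two-magnon Schr\"odinger equation contains only one of them.

We put $1/M=-\epsilon''(p_m)$ and $W=\epsilon_{max}-\Delta$. By
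Eq.~(\ref{curv}) the mass ratio $r=M/m$ exceeds one. Our main result is that
Eq.~(\ref{var}) and (A)--(C) imply
\begin{equation}\label{main}
\kappa_{mag}\simeq\frac{4z\Delta^2}{\pi F(r)}\sqrt{\frac mT}\;e^{W/T}.
\end{equation}
The universal function $F(r)$ is the minimum of
\begin{equation}\label{F}
\FF[h]=r\!\int\! dy\,dw\,|w|\,e^{yy'/\gamma-w^2/2}\,[h(y')-h(y)]^2
\end{equation}
over all $h$ for which $h(y)-\sgn y$ is square integrable. Here
$y'=y+\gamma w$ and $\gamma=2/(r-1)$. We will show that
\begin{equation}\label{Fbounds}
F_-(r)\equiv\frac{64}r\sqrt{\frac{r-1}{2\pi}}\le F(r)\le8\sqrt{2\pi},
\end{equation}
that $F/F_-\to1$ for $r\to\infty$, and that $F\to F_1\approx17.2$ for $r\to1$.
Comparison with Eq.~(\ref{hess}) gives the magnon-magnon mean free path
\begin{equation}\label{lmm}
l_{mm}\simeq\frac{4z}{3F(r)}\sqrt{mT}\;e^{\epsilon_{max}/T}.
\end{equation}

The derivation begins with the kinematics of two magnons. By symmetry we may
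take $0\le K\le\pi$. An interior stationary point of $E_K(q)$ is a pair with
equal velocities. For a pair of partners, Eq.~(\ref{curv}) says that it is a
nondegenerate minimum. It also shows that $K=p+\bar p$ increases with
$\bar p$, since $dK/d\bar p=1+\epsilon''(\bar p)/\epsilon''(p)$. Hence there
is one such minimum $q_0$ for $K>2p_c$ and none for $K\le2p_c$. Its energy
$E_0(K)$ is the lower edge of the continuum and obeys $dE_0/dK=v(\bar p)$.
Thus $E_0$ has a quadratic maximum $E_U$ at $K=p_m$ and is smaller elsewhere.

Below $E_U+\eta$, a collision that changes the momenta connects two values of
$q$ on opposite sides of $q_0$. Between them $E_K(q)\le E$. The sum of
$\phi_0$ over the pair changes with $q$ only when one momentum passes a band
maximum. Therefore $\delta\phi_0\ne0$ requires, for one of the two signs,
\begin{equation}\label{thr}
E\ge\epsilon_{max}+\epsilon(K\mp p_m)\ge E_U .
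\end{equation}

If all four momenta lie in $(-p_c,p_m)$, they are nested as
$p_1<p_3<p_4<p_2$. The signs of $E_K'(q)$ give $v_1<v_2$ and $v_4<v_3$. The
second inequality forces $p_4>p_c$, and $v$ decreases on $(p_c,p_m)$, so that
\begin{equation}\label{order}
v_1<v_2<v_4<v_3 .
\end{equation}

Condition (C) gives $P>0$ for these collisions, and it fixes $P$ at the lower
edge. There the two relative momenta are $q_0\pm k$ with small $k$. At large
separation $d$ the wave function in any spin channel is
\[
\sum_\pm e^{\pm iq_0d}\,(a_\pm e^{-ikd}+b_\pm e^{ikd}),
\]
with incoming amplitudes $a_\pm$ and outgoing amplitudes $b_\pm$. The
interaction imposes two linear conditions, continuous in $K$ and $E$, on the
values $a_\pm+b_\pm$ and the slopes $ik(b_\pm-a_\pm)$ of the two envelopes. By
(C) no solution at $k=0$ has vanishing slopes, so the slopes determine the
values. It follows that $b_\pm=-a_\pm+O(k)$. The relative momenta $q_0-k$ and
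$q_0+k$ are thus converted into each other, and $P\to1$ at the edge.

According to Eq.~(\ref{thr}), the cheapest collisions that change $\sum\phi_0$
involve a magnon near the band bottom and one near a maximum. Both are slow,
so these collisions lie at the edge. We set
\begin{equation}\label{scale}
p_1=\sqrt{mT}\,u,\qquad p_2=p_m-r\sqrt{mT}\,y,
\end{equation}
and likewise at the second maximum if $z=2$. Then $u$ and $y$ are the
velocities in units of $\sqrt{T/m}$. For $T\to0$ a collision conserves $u-ry$
and reverses $w=y-u$. This gives $y'=y+\gamma w$ and
\[
\frac{E_U-E}T=\frac{ry^2-u^2}2=\frac{yy'}\gamma-\frac{w^2}2 .
\]
The measure in Eq.~(\ref{D}) becomes $r\sqrt m\,T^{3/2}|w|\,dy\,dw$. Near each
maximum we write
\begin{equation}\label{trial}
\phi=\phi_0+\frac\pi z\,[h(y)-\sgn y],
\end{equation}
and elsewhere we take $\phi=\phi_0$. Counting $z$ maxima and two orders of
$p_1,p_2$, these collisions contribute
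\begin{equation}\label{local}
\frac{9\sqrt m}{8z}\,\FF[h]\quad\mbox{to}\quad
\tilde\DD\equiv T^{-3/2}e^{E_U/T}\DD .
\end{equation}
Since $\JJ[\phi_0]\simeq n\Delta T$, inserting this in Eq.~(\ref{var}) gives
Eq.~(\ref{main}). It remains to control the limit and to show that no other
$\phi$ does better.

We shall use one elementary inequality several times. Let $X$ be square
integrable, $a>0$, and $g$ positive and increasing for $y\ge y_0$. Writing $X$
as the telescoping sum of its increments over steps $a$, the triangle
inequality gives
\begin{multline}\label{tele}
\int_{y_0}^\infty X^2dy\le\Big[\sum_{j\ge0}g(y_0+ja)^{-1/2}\Big]^2\\
\times\int_{y_0}^\infty g(y)\,[X(y+a)-X(y)]^2dy .
\end{multline}
We take $g=e^{y^2/\gamma}$, $y_0=0$ and $a=\gamma w$, average over
$1\le w\le2$, and do the same for $y<0$. This yields
$\int(h-\sgn y)^2dy\le C\FF[h]$. The convex, lower semicontinuous functional
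$\FF$ therefore has a minimizer. It can be taken odd, and $|h|\le1$ because
clipping lowers $\FF$. Its Euler equation says that $h(y)$ is the average of
$h(y')$ with weight $|w|e^{-(y-w)^2/2}$. As $y\to\pm\infty$ this distribution
of $y'$ moves to $\pm\infty$ with bounded density, so $h(y)\to\pm1$.
Consequently $h/(1-\delta)$, clipped to $[-1,1]$, is a function $h_\delta$
which equals $\sgn y$ outside a bounded interval and has
$\FF[h_\delta]\le F/(1-\delta)^2$.

The lower bound on $\kappa_{mag}$ follows by inserting $h_\delta$ in
Eq.~(\ref{trial}). By (B), $\DD'$ is exponentially small compared with
$e^{-E_U/T}$, and so is the part of $\DD$ with $E>E_U+\eta$. Every other
contributing collision obeys Eq.~(\ref{thr}) or has a magnon within
$O(\sqrt T)$ of a maximum. In both cases
\[
E\ge E_U+c(K\mp p_m)^2-CT .
\]
Moreover $|v_1-v_2|dp_1dp_2=dK\,dE$, and $P(\delta\phi)^2$ is bounded. In the
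variables $(K\mp p_m)/\sqrt T$ and $(E-E_U)/T$ the integrand thus has an
integrable bound independent of $T$. Dominated convergence gives
Eq.~(\ref{local}), and $\delta\to0$ shows that Eq.~(\ref{main}) is a lower
bound.

For the upper bound we drop $\DD'$. We must exclude a second odd quantity that
is conserved by all collisions below $E_U$. Fix a small $s>0$, let
$I=[-p_m+s,p_m-s]$, and let $p_s\approx s/r$ be the cold partner of $p_m-s$.
We use three families of collisions and their mirror images:

(i) collisions close to the lower edge, which reach every momentum in
$(p_s,p_m-s]$ except $p_c$;

(ii) collisions with $p_3$ near $p_c$ and $K$ slightly above $2p_c$, whose
energy is close to $E_0(2p_c)$;

(iii) collisions with $|p_1|\le p_s$ and $p_2$ near $p_m-2s$, for which
$E-E_U\le-(4-1/r)s^2/2M+o(s^2)$.

All of them have their momenta in $I$ and $E\le E_U-\eta_0$ for some
$\eta_0>0$. Let $Q[\phi]$ be the integral (\ref{D}), without the Boltzmann
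factor, over all collisions with these two properties. Then
$Q\le e^{(E_U-\eta_0)/T}\DD$.

Two of the four momenta are local coordinates on the set of collisions
whenever the other two have different velocities. By Eq.~(\ref{order}) this
always holds in (i)--(iii). We keep a compact set of these collisions that
covers $I$ and expand $(\delta\phi)^2$. The squares give at least
$c\int_I\phi^2dp$. The cross terms have bounded kernels and so define a
compact operator. Hence $Q$ has no essential spectrum at zero and is bounded
below by a positive constant on the orthogonal complement of its null space.

This null space can be found explicitly. If $Q[\phi]=0$, then $\phi(p)$ is a
smooth average of $\pm\phi$ over the other three momenta, so $\phi$ is smooth
inside $I$. Differentiating $\delta\phi=0$ under the constraints of energy and
momentum conservation shows that the four points $(v_i,\phi'(p_i))$ lie on a
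straight line. Near the lower edge, $\phi(K/2-q)+\phi(K/2+q)$ takes equal
values on the two sides of $q_0$. Its derivative therefore vanishes at $q_0$,
which means $\phi'(p)=\phi'(\bar p)$ for partners. Thus $\phi'=U(v)$ with one
function $U$ for cold and hot magnons.

As the edge is approached, four distinct collinear points on the graph of $U$
merge, so $U''=0$. On $(p_s,p_m-s)$ we therefore have
$\phi=\alpha+\alpha'\epsilon+bp$ with constants $\alpha,\alpha',b$. In family
(iii) the momenta $p_2,p_3,p_4$ lie in this interval by Eq.~(\ref{order}), so
the same formula holds for $|p|\le p_s$. Since $\phi$ is odd,
$\alpha=\alpha'=0$.

For every odd $\phi$ there is consequently a number $b$ such that
$\chi=\phi-b\phi_0$ obeys
\begin{equation}\label{rigid}
\int_I\chi^2dp\le Ce^{-c/T}\tilde\DD[\phi].
\end{equation}
For $z=2$ the same estimate holds on the interval $[p_m+s,2\pi-p_m-s]$ in the
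dip. Collisions near the lower edge shift such a momentum by any small amount,
at energies bounded away from $E_U$, and the cold magnon is controlled by
Eq.~(\ref{rigid}). The mean square increments of $\chi$ are thus exponentially
small. Adding finitely many of them shows that $\chi$ is equally close to a
constant, and this constant is zero because $\chi$ is odd about $\pi$.

We next extend the estimate to the maxima. Let $X(y)$ equal $\chi$ within the
distance $s$ of a maximum and vanish beyond it. Consider the collisions that
take a hot magnon from $y>0$ to $y+a$, with $1\le a\le2$. They conserve
$\sum\phi_0$ and lie $O(T)$ above the lower edge. Hence $P\to1$, and the
quadratic maximum of $E_0$ gives
\[
e^{(E_U-E)/T}\ge ce^{cy^2}\ge c(1+y)^4 .
\]
For a small momentum transfer $k$, energy conservation gives
$|v_1-v_2|\approx(\epsilon_1''+\epsilon_2'')k/2$ and
$|\partial p_1/\partial k|\approx(\epsilon_1''+\epsilon_2'')/2\epsilon_1''$.
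By Eq.~(\ref{curv}) the measure in Eq.~(\ref{D}) is then at least
$cT^{3/2}dy\,da$.

We keep only the weight $(1+y)^4$, which is at most $CT^{-2}$ here. The values
of $\chi$ for the cold magnon, and those removed by the cutoff at $s$, are
then negligible by Eq.~(\ref{rigid}). This leaves
\[
\int_1^2\!da\int_0^\infty\!dy\,(1+y)^4[X(y+a)-X(y)]^2\le C\tilde\DD .
\]
The side $y<0$ is treated alike, and Eq.~(\ref{tele}) yields
\begin{equation}\label{Xbound}
\int X^2dy\le C\tilde\DD .
\end{equation}

Now normalize $\tilde\DD[\phi]=1$. By Eqs.~(\ref{rigid}) and (\ref{Xbound}),
and because the maxima have a small Boltzmann factor,
\begin{equation}\label{Jb}
\JJ[\phi]=[\,b+O(e^{-c/T})\,]\,\JJ[\phi_0].
\end{equation}
Take any sequence $T\to0$ along which $|b|$ stays away from zero. By
Eq.~(\ref{Xbound}), at each maximum a subsequence of $X/b$ converges weakly to
a square integrable function, which we write as $(\pi/z)(h-\sgn y)$. On a
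bounded region of $(y,w)$ the weight in $\tilde\DD$ converges uniformly to the
one in Eq.~(\ref{local}), and the cold values of $\chi$ disappear by
Eq.~(\ref{rigid}). The norm of a weak limit cannot exceed the lower limit of
the norms. Enlarging the region, we obtain
\[
\liminf_{T\to0}\;b^{-2}\ge\frac{9\sqrt m}{8z}\,F(r).
\]
With Eqs.~(\ref{Jb}) and (\ref{var}) this is the matching upper bound, and
Eq.~(\ref{main}) is established.

We turn to the function $F$. For $h=\sgn y$ the substitution $y=-t\gamma w$
gives
\[
\FF=8r\gamma\sqrt{\frac\pi2}\int_0^1\frac{dt}{[1+2\gamma t(1-t)]^{3/2}}
=8\sqrt{2\pi},
\]
where $2+\gamma=r\gamma$ was used. This is the upper bound in
Eq.~(\ref{Fbounds}). In terms of $\bar y=(y+y')/2$, the exponent in
Eq.~(\ref{F}) is $\bar y^2/\gamma-r\gamma w^2/4$. For the functions $h_\delta$
one has $\int d\bar y\,[h(y')-h(y)]=2\gamma w$, so the Schwarz inequality
gives
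\begin{equation}\label{schwarz}
\int d\bar y\,e^{\bar y^2/\gamma}[h(y')-h(y)]^2\ge
\frac{4\gamma^2w^2}{\sqrt{\pi\gamma}} .
\end{equation}
Integration over $w$ and $\delta\to0$ yield $F\ge F_-$.

Next take $h={\rm erf}(y/\sqrt\gamma)$, and bound $[h(y')-h(y)]^2$ by
$\gamma^2w^2$ times the mean of $h'^2$ between $y$ and $y'$. The left side of
Eq.~(\ref{schwarz}) then exceeds the right side by at most a factor
$e^{\gamma w^2/2}$. Hence $F\le F_-(1-2/r)^{-2}$ for $r>2$. For a band with a
sharp bottom and a flat top, $M\gg m$, Eq.~(\ref{main}) becomes
\begin{equation}\label{heavy}
\kappa_{mag}\simeq\frac{z\Delta^2}8\sqrt{\frac M{2\pi T}}\;e^{W/T}\,
[1+O(m/M)].
\end{equation}

In the opposite limit $r\to1$ the step $\gamma w$ is large.
Equation~(\ref{tele}) with $y_0=\gamma\delta$ shows that the minimizer tends
to $\sgn y$ in mean square on $|y|>\gamma\delta$, for every $\delta>0$. For
$|y|\le R$ we may thus replace $h(y')$ by $\sgn w$. This region and its image
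$|y'|\le R$ together contribute
\begin{gather*}
2\int_{-R}^Rdy\,e^{y^2/2}\,[A_+(1-h)^2+A_-(1+h)^2],\\
A_\pm(y)=\int_0^\infty dw\,w\,e^{-(w\mp y)^2/2}.
\end{gather*}
Minimizing at each $y$ gives a lower bound on the limit of $F$. For an upper
bound we use the pointwise minimum for $|y|\le R$ and $\sgn y$ elsewhere. The
additional terms have $yy'<0$ and, by symmetry, $R<|y|\le|y'|$. There
$yy'/\gamma\le-|yw|/2$, so they sum to at most $64r/R$. Letting $R\to\infty$,
we find
\begin{equation}\label{F1}
F_1=8\int_{-\infty}^\infty dy\,e^{y^2/2}\frac{A_+A_-}{A_++A_-}\approx17.2 .
\end{equation}

We now verify (A)--(C) for the spin-$\frac12$ Heisenberg ladder
\[
H=J_\parallel\sum_{i}\sum_{\ell=1,2}{\bf S}_{i,\ell}\cdot{\bf S}_{i+1,\ell}
+J_\perp\sum_i{\bf S}_{i,1}\cdot{\bf S}_{i,2}
\]
at small $\lambda=J_\parallel/J_\perp>0$. The strong coupling expansion
\cite{Reigrotzki} gives
\[
\epsilon(p)=J_\perp\Big[1-\lambda\cos p+\frac{\lambda^2}4(3-\cos2p)
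+O(\lambda^3)\Big].
\]
The band has one inflection point in $(0,\pi)$, and $z=1$,
$r=1+2\lambda+O(\lambda^2)$. With $x=\cos q$, and up to a term independent of
$x$,
\[
E_K=-2J_\parallel x\cos(K/2)-\lambda J_\parallel x^2\cos K
+O(\lambda^2J_\parallel).
\]
An interior stationary point needs $\cos(K/2)=O(\lambda)$. Then
$\partial_x^2E_K=2\lambda J_\parallel[1+O(\lambda)]>0$, which is
Eq.~(\ref{curv}). Condition (B) holds because every process in $\DD'$ has an
initial or final state with at least three rung triplets. Its energy is at
least $3J_\perp-O(J_\parallel)$, whereas
$E_U=2J_\perp+O(\lambda J_\parallel)$.

For (C) we note that at $\cos(K/2)=O(\lambda)$ the relative motion has first
and second neighbor hopping of order $\lambda J_\parallel$. Triplets on
adjacent rungs have the much larger exchange energy $-J_\parallel$,
$-J_\parallel/2$ or $J_\parallel/2$ for total spin 0, 1 or 2. The second order
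terms create and annihilate adjacent pairs of triplets and give no interaction
between states with $d\ge2$. In every spin channel the motion is therefore
free, with the boundary conditions $\psi(0)=\psi(1)=0$, up to corrections
$O(\lambda)$. On the functions $\cos qd$ and $\sin qd/\sin q$ these two
conditions have determinant one for all $q$. A single pair of momenta cannot
satisfy them, and this remains true under small corrections.

Equation~(\ref{main}) thus holds at every sufficiently small fixed $\lambda$.
To leading order in $\lambda$ in the prefactor it reads
\begin{equation}\label{strong}
\kappa_{mag}\simeq\frac4{\pi F_1}\frac{J_\perp^2\,e^{W/T}}{\sqrt{J_\parallel T}}
\approx0.074\,\frac{J_\perp^2\,e^{W/T}}{\sqrt{J_\parallel T}},
\end{equation}
with the exact bandwidth $W=2J_\parallel[1+O(\lambda^2)]$. The limit $T\to0$
is taken first. We have not estimated the temperature at which it sets in.

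Our starting point is the Boltzmann equation, which we have not derived from
$H$. Its accuracy can be judged by the following physical argument. The gas is
dilute, but a magnon near a maximum may meet the same partner twice. This
classical problem has $r$ as its only dimensionless parameter, so
recollisions can alter $F(r)$ but not the dependence on $T$. They vanish in
both limits evaluated above. For $r\gg1$ only a fraction of order $1/r$ of the
partners is slow enough to be met again, as for a heavy particle in an ideal
gas \cite{Holley}. For $r\to1$ a single collision makes the hot magnon much
faster than the thermal ones. It then collides only with magnons ahead of it,
and these accelerate it further because its mass is negative. We therefore
expect Eqs.~(\ref{heavy}) and (\ref{strong}) to be exact for the spin
Hamiltonian as well.

In a real crystal the magnons are also scattered by defects. A momentum
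independent free path $l_0$, as assumed in Ref.~\cite{Hess01}, adds
\[
\DD_0=\frac3{l_0}\int\frac{dp}{2\pi}\,e^{-\epsilon/T}|v|\phi^2
\]
to the denominator of Eq.~(\ref{var}). By itself this term is optimized by
$\phi=\sgn v$ and gives Eq.~(\ref{hess}) with $l_{mag}=l_0$. With collisions,
$1/\kappa_{mag}$ is the minimum of a sum and hence at least the sum of the two
minima. It is at most the value for the trial function (\ref{trial}), which
increases the defect term by the Maxwell average
$\langle|v|\rangle\langle|v|^3\rangle/\langle v^2\rangle^2=4/\pi$. Thus
\begin{equation}\label{matth}
\frac1{l_0}+\frac1{l_{mm}}\le\frac1{l_{mag}}\le
\frac4{\pi l_0}+\frac1{l_{mm}},
\end{equation}
up to factors that tend to one for $T\to0$, uniformly in $l_0$. As long as
$l_0\ll l_{mm}$, magnon collisions lower the conductivity by at most 22\%,
however frequent they are.

The distance between magnons is therefore no limit on the mean free path.
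Equation~(\ref{lmm}) gives $nl_{mm}\propto Te^{W/T}$, which diverges on
cooling. The energy diffusion constant of the clean ladder grows as
$Te^{\epsilon_{max}/T}$. This differs from the three-body estimate of
Ref.~\cite{Zanoci}, because collisions among thermal magnons conserve
momentum, while two-body collisions at the band top do not.

For the values $\epsilon_{max}\approx200$~meV and $\Delta\approx430$~K used in
Ref.~\cite{Hess01}, the factor $e^{W/T}$ is still about 500 at 300~K. This
offers a reason for the long mean free path found there. We do not attempt a
fit, since room temperature is not far below the gap and we have not verified
(A)--(C) for the couplings of the cuprates. In particular, a two-magnon bound
state may provide a cheaper route around the Brillouin zone and violate (B).
Our upper bound does not use (B), so Eq.~(\ref{main}) would then remain a
ceiling for $\kappa_{mag}$.

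To summarize, we have solved the low temperature Boltzmann equation of a spin
ladder with magnon-magnon scattering, without a relaxation time approximation
or an expansion in the interaction. The intrinsic conductivity diverges as
$T^{-1/2}e^{W/T}$. Its activation energy and prefactor follow from the
positions and curvatures of the band edges, which can be measured by neutron
scattering. The fitted mean free path of the kinetic model is replaced by
Eq.~(\ref{lmm}) in a clean ladder and is confined by Eq.~(\ref{matth}) in the
presence of defects.

\end{document}
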